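\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
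\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\tr}{tr}

\title[Conformal holonomy of $2$-plane fields]{The conformal holonomy of generic\\ $2$-plane fields on $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a construction of Nurowski, a generic $2$-plane field on a $5$-manifold carries a conformal structure whose normal holonomy algebra lies in the split real form of $\fg_2$. Willse proved that for a family of highly symmetric fields going back to Cartan, this algebra is the $5$-dimensional Heisenberg algebra $\fh_5$. We determine all the algebras that occur, assuming neither symmetry nor real-analyticity: up to conjugacy there are exactly ten. For the six nonreductive ones we give local normal forms. In particular, on a dense open set the fields with holonomy $\fh_5$ are locally those defined by the equations $z'=(y'')^2+f(x,y)$. Whenever the holonomy algebra is not $\fg_2$, we also give, locally on a dense open set, an explicit Ricci-flat ambient metric whose holonomy equals the conformal holonomy.
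\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $2$-plane field $D$ on a $5$-manifold $M$ is \textbf{generic} if $[D,[D,D]]=TM$. Such fields were studied by Cartan \cite{Cartan}, who found their basic invariant, a binary quartic $A\in\Gamma(\odot^4D^*)$. The multiplicities of its complex roots form the \textbf{root type} of $D$ at a point, and the root type is $[\infty]$ where $A=0$. A Monge equation $z'=F(x,y,y',y'',z)$ with $F_{qq}\ne0$ defines the generic field
\[
D_F=\ab{\partial_q,\ \partial_x+p\,\partial_y+q\,\partial_p+F(x,y,p,q,z)\,\partial_z}.
\]
Nurowski \cite{Nur} attached to every generic $D$ a conformal structure $c_D$. The holonomy algebra $\fh$ of its normal tractor connection lies in the split real form $\fg_2$, and we call $\fh$ the \textbf{holonomy algebra of $D$}. Leistner and Nurowski \cite{LN} gave examples for which the Fefferman--Graham ambient metric \cite{FG} of $c_D$ has holonomy $\G_2$. Graham and Willse \cite{GW} showed that this is the generic behavior for real-analytic $D$.

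Less is known about the proper subalgebras that can arise. Willse \cite[Theorem A]{Wil} proved that for Cartan's fields $D_I$, which depend on a function $I(x)$ of one variable and have at least six symmetries, the tractor connection and an explicit ambient metric both have the $5$-dimensional Heisenberg group as holonomy. He suggested that many more fields share this holonomy, and left open whether it forces root type $[4]$ or $[\infty]$. Sagerschnig and Willse \cite{SW} studied the fields for which $c_D$ is almost Einstein, that is, for which the holonomy fixes a vector, and their examples include one with holonomy $\fsl(2,\R)\ltimes\R^2$. The \cite{The} computed the holonomy of all multiply transitive fields, obtaining $0$, $\fh_5$, $\fsl(3,\R)$, $\fsu(1,2)$, and $\fg_2$. For metrics of signature $(4,3)$ there is a much longer list of indecomposable holonomy algebras in $\fg_2$, due to Fino and Kath \cite{FK}; it does not say which of them come from $2$-plane fields.

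In this article we give the complete list. The algebras in it are defined in Subsection \ref{ss:subalgebras}.

\begin{theoremA}
The holonomy algebra $\fh$ of a smooth generic $2$-plane field on a connected $5$-manifold $M$ is $\G_2$-conjugate to exactly one of the following ten algebras. Each of them occurs for a real-analytic field.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|l}
\fh&\dim\fh&\text{scales}&\text{root types}&\text{example }F\\ \hline
0&0&7&\text{none}&q^2\\
\fh_5&5&2&[4]&q^2+y^2\\
\fsl(2,\R)\ltimes\R^2&5&2&[4]&(q+y^2)^{2/3}\\
\aff(1)\ltimes\fh_5&7&1&[4],\ [3,1]&q^2+p^3+2y^2p^2-yz\\
\fsl(2,\R)\ltimes\fh_5&8&0&[4]&q^2+yp^2\\
\fsl(2,\R)\ltimes\fn&8&1&&\text{Example \ref{ex:k}}\\
\fsl(3,\R)&8&1&&\text{Example \ref{ex:reductive}}\\
\fsu(1,2)&8&1&&\text{Example \ref{ex:reductive}}\\
\fgl(2,\R)\ltimes\fh_5&9&0&[4],\ [3,1]&q^2+p^3-yz\\
\fg_2&14&0&&q^2+p^3
\end{array}
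\]
The third column gives the dimension of the space of almost Einstein scales when $M$ is simply connected. Where the fourth column has an entry, no root type other than $[\infty]$ and those listed occurs at any point of $M$.
\end{theoremA}

The second row answers Willse's question about root types affirmatively. We know of no earlier examples for the four algebras $\aff(1)\ltimes\fh_5$, $\fsl(2,\R)\ltimes\fh_5$, $\fsl(2,\R)\ltimes\fn$, and $\fgl(2,\R)\ltimes\fh_5$. Our second theorem describes all fields with nonreductive holonomy.

\begin{theoremB}
Suppose that $\fh$ lies in a conjugate of one of the algebras below. Then near each point of a dense open subset of $M$, the field $D$ is equivalent to the indicated normal form, where $f,s,u$ are smooth functions of $(x,y)$.
\begin{enumerate}
\item For $\fh_5$: the field $D_F$ with $F=q^2+f$.
\item For $\fgl(2,\R)\ltimes\fh_5$: the field $D_F$ with
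\begin{equation}\label{eq:F}
F=q^2+s_y\,p^3+(2s^2+3s_x+10u)\,p^2-sz+f.
\end{equation}
\item For $\fsl(2,\R)\ltimes\R^2$: the field $D_F$ with $F=(q+f)^{2/3}$, where $q+f>0$.
\item For $\fsl(2,\R)\ltimes\fn$: the field defined in Proposition \ref{prop:heavenly} by a solution $\Theta(x,w,y,z)$ of
\begin{equation}\label{eq:heavenly}
\Theta_{xz}-\Theta_{wy}+\Theta_{yy}\Theta_{zz}-\Theta_{yz}^2=-wy.
\end{equation}
\end{enumerate}
Conversely, for arbitrary $f,s,u$ on an open rectangle, and for any solution $\Theta$ on a connected domain, the holonomy algebra of the normal form lies in the indicated algebra. In cases (1) and (3) it equals that algebra unless $f_{yy}\equiv0$, in which case it is zero.
\end{theoremB}

Proposition \ref{prop:which} reads off the holonomy in case (2) from $s$ and $u$. For the two remaining proper subalgebras, $\fsl(3,\R)$ and $\fsu(1,2)$, a description by para-K\"ahler--Einstein and K\"ahler--Einstein metrics is given in \cite{SW}. The ambient part of Willse's theorem extends as well.

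\begin{theoremC}
If $\fh\neq\fg_2$, every point of a dense open subset of $M$ has a neighborhood $U$ on which $c_D$ has a Ricci-flat ambient metric of the explicit form \eqref{eq:ambient}, whose holonomy group is the conformal holonomy group of $U$. For the normal forms (1)--(3), with $f,s,u$ defined on an open rectangle, one can take $U=M$.
\end{theoremC}

For real-analytic $D$ the restricted holonomy groups of the tractor connection and of the analytic ambient metric agree \cite[Corollary 1.2]{CGGH}. So Theorem A also lists the holonomy algebras of these metrics. Theorem A concerns the identity component of the holonomy group; we do not study the group of components.

The classification rests on one observation. The ambient curvature annihilates the canonical null tractor, and by the mechanism behind curved orbit decompositions \cite{CGH}, this tractor is almost everywhere in general position relative to $\fh$. Invariant null lines and planes were already used in \cite{LN,GW} to rule out proper subgroups of $\G_2$. The functions \eqref{eq:F} belong to the class $q^2+f(x,y,p)+h(x,y)z$, whose ambient metrics were found by Anderson, Leistner, and Nurowski \cite{ALN}. What we add is that this subclass is characterized by its holonomy. Equation \eqref{eq:heavenly} is an inhomogeneous form of Pleba\'nski's second heavenly equation \cite{Ple}, and its appearance reflects the null-K\"ahler structures found in \cite{SW}.

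Section \ref{s:prelim} fixes a realization of $\fg_2$ and states the facts we use from the literature. Section \ref{s:class} shows that the list is complete. Section \ref{s:special} integrates the structure equations, constructs the ambient metrics and the examples, and finishes the proofs. All objects are smooth.

\section{Generic $2$-plane fields and $\G_2$}\label{s:prelim}

\subsection{$\G_2$}
Let $\V$ have basis $v_1,\dots,v_7$, and define an inner product by $\ab{v_i,v_{8-i}}=1$ for $i\ne4$ and $\ab{v_4,v_4}=2$, with all other products zero. (This has signature $(4,3)$. Its overall sign, and that of $c_D$, play no role.) The group $\G_2$ is the stabilizer of
\[
\Phi=v^{147}-v^{246}-v^{345}+v^{156}+v^{237},
\]
and it preserves the inner product. Its Lie algebra consists of the matrices
\begin{equation}\label{eq:g2}
\begin{pmatrix}
\lambda+\mu&b_1&b_2&2b_3&b_4&b_5&0\\
a_1&\lambda&b_0&2b_2&-b_3&0&-b_5\\
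a_2&a_0&\mu&-2b_1&0&b_3&-b_4\\
a_3&a_2&-a_1&0&b_1&-b_2&-b_3\\
a_4&-a_3&0&2a_1&-\mu&-b_0&-b_2\\
a_5&0&a_3&-2a_2&-a_0&-\lambda&-b_1\\
0&-a_5&-a_4&-2a_3&-a_2&-a_1&-\lambda-\mu
\end{pmatrix}.
\end{equation}
This is the realization in \cite[\S2.1]{The}, with $v_4$ rescaled. Let $\sa_i$ and $\sbb_i$ be the coefficients of $a_i$ and $b_i$ in \eqref{eq:g2}, and let $\st$ be the diagonal element with $\lambda=1$, $\mu=-1$. We identify $\mathfrak{so}(\V)$ with $\Lambda^2\V$ by $(v\wedge w)x=\ab{w,x}v-\ab{v,x}w$. Then
\begin{equation}\label{eq:bivectors}
\begin{gathered}
\sa_0=v_3\wedge v_6,\qquad \sbb_0=v_2\wedge v_5,\\
\st=v_2\wedge v_6-v_3\wedge v_5,\qquad \sbb_1=v_1\wedge v_6-v_3\wedge v_4.
\end{gathered}
\end{equation}

The cross product is defined by $\ab{x\times y,z}=\Phi(x,y,z)$. Up to a nonzero constant factor, $x\times(x\times y)$ equals $\ab{x,x}y-\ab{x,y}x$. So if $x$ and $y$ span a totally null plane, then $x\times y$ is null, and if they are independent and $x\times y=0$, then they span a totally null plane. We call a plane with vanishing cross product a \textbf{special null plane}.

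The group $\G_2$ acts transitively on the connected $6$-manifold $\cN$ of nonzero null vectors. We write $\cQ=\mathbb P(\cN)$, and $[X]$ for the line spanned by $X$. For $X\in\cN$ the space $\Ann X=\{y:X\times y=0\}$ is $3$-dimensional. For example, $\Ann v_1=\ab{v_1,v_2,v_3}$ and $\Ann v_7=\ab{v_5,v_6,v_7}$. See \cite[\S2]{Wil} for these facts.

\subsection{Some subalgebras}\label{ss:subalgebras}
The stabilizer $\fp$ of the special null plane $\bS=\ab{v_6,v_7}$ is given by $b_0=b_2=b_3=b_4=b_5=0$. Restriction to $\bS$ maps $\fp$ onto $\fgl(\bS)$, with kernel the Heisenberg algebra
\[
\fh_5=\ab{\sa_0,\sa_2,\sa_3,\sa_4,\sa_5}.
\]
For a subalgebra $\fa\le\fgl(\bS)$ we denote its preimage in $\fp$ by $\fa\ltimes\fh_5$. Here $\aff(1)$ is the $2$-dimensional annihilator of $v_7$ in $\fgl(\bS)$.

The annihilator of $v_7$ in $\fg_2$ is $\fk=\fsl(2,\R)\ltimes\fn$, where $\fn=\ab{\sa_1,\dots,\sa_5}$ and the Levi factor is $\fl=\ab{\sa_0,\st,\sbb_0}$. The common annihilator of $v_4$ and $v_7$ is $\fsl(2,\R)\ltimes\R^2=\fl\oplus\ab{\sa_4,\sa_5}$.

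The annihilator of a nonnull vector $I$ is $\fsl(3,\R)$ if $\ab{I,I}>0$. In that case $I^\perp=E\oplus E^*$, with $E=\R^3$ and $E^*$ totally null. If $\ab{I,I}<0$, the annihilator is $\fsu(1,2)$ and $I^\perp=E$ is its standard Hermitian representation; see \cite{SW}.

\begin{lemma}\label{lem:pairs}
Let $X\in\cN$. If $I\in\cN$ and $\ab{X,I}=1$, some element of $\G_2$ maps $(v_1,v_7)$ to $(X,I)$. If $S$ is a special null plane and $X\notin S^\perp$, some element maps $(v_1,\bS)$ to $(X,S)$.
\end{lemma}
\begin{proof}
We may take $I=v_7$. The group $\exp\fn$ fixes $v_7$, and by \eqref{eq:g2} it is transitive on $\{X\in\cN:\ab{X,v_7}=1\}$. For the second claim, choose $I\in S$ with $\ab{X,I}=1$ and arrange $(X,I)=(v_1,v_7)$. Then $S\cap X^\perp$ is a line in $\ab{v_5,v_6}$, and the group generated by $\fl$ is transitive on these lines.
\end{proof}

For $\fh\le\fg_2$ let $\fh^X$ be the annihilator of $X$ in $\fh$, and let $\cK(\fh)$ be the space of algebraic curvature tensors with values in $\fh$. By pair symmetry, $\cK(\fh)$ is the kernel of the wedge product $\odot^2\fh\to\Lambda^4\V$. The \textbf{image} of $R\in\cK(\fh)$ is the span of its values. Every element of $\cK(\fg_2)$ is Ricci-flat \cite{Bonan}; this statement depends only on the complexification.

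\begin{lemma}\label{lem:K}
We have $\fp^{v_1}=\ab{\sa_0,\st,\sbb_1}$ and $\cK(\fp^{v_1})=\sa_0\odot\ab{\sa_0,\st,\sbb_1}$. In particular, the image of every nonzero element of $\cK(\fp^{v_1})$ contains $\sa_0$.
\end{lemma}
\begin{proof}
The first claim is read off from \eqref{eq:g2}. By \eqref{eq:bivectors}, the wedge products of $\sa_0$ with $\sa_0$, $\st$, and $\sbb_1$ vanish, while $\st\wedge\st$, $\st\wedge\sbb_1$, and $\sbb_1\wedge\sbb_1$ are linearly independent.
\end{proof}

\subsection{Tractor and ambient geometry}
Passing to the universal cover does not change $\fh$, so we may assume that $M$ is simply connected, and hence oriented. Let $\cT$ be the standard tractor bundle of $c_D$, $\nabla$ its normal connection, and $[\T]\subset\cT$ its canonical null line bundle. For a nonvanishing section $\T$ of $[\T]$, the map $\xi\mapsto\nabla_\xi\T$ identifies $TM$ with $\T^\perp/[\T]$. Parallel sections of $\cT$ correspond bijectively to almost Einstein scales. We use two results.

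\begin{theorem}[{\cite{Nur}, \cite[Theorem A]{HS}}]\label{thm:HS}
The bundle $\cT$ carries a parallel $3$-form that, together with the tractor metric, is pointwise isomorphic to $(\Phi,\ab{\cdot,\cdot})$, and $D=\Ann\T/[\T]$. Conversely, given such a parallel $3$-form for an oriented conformal $5$-manifold, this formula defines a generic $2$-plane field that induces the conformal structure.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CGGH}}]\label{thm:CGGH}
For a smooth conformal manifold of odd dimension, the infinitesimal holonomy algebra of $\nabla$ at a point equals that of an ambient metric at any corresponding point of the hypersurface $\{\rho=0\}$.
\end{theorem}

Thus the ambient curvature $\wt R$ along $\{\rho=0\}$ takes values in the holonomy algebra of $\nabla$. It annihilates $\T$, and its values on $\Lambda^2\T^\perp$ form the tractor curvature \cite[\S2]{CGGH}.

An \textbf{adapted frame} is a local $\G_2$-frame $(v_i)$ of $\cT$ with $v_1\in[\T]$. In such a frame $\nabla=d+\omega$, where $\omega$ is a matrix \eqref{eq:g2} of $1$-forms. We normalize its first column by
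\[
(a_1,a_2,a_3,a_4,a_5)=(\theta^1,\theta^2,2\theta^3,-6\theta^4,6\theta^5),\qquad \vartheta=\sum_{i=1}^5a_iv_{i+1}.
\]
The forms $\theta^i$ are a coframe, $D=\ker\{\theta^3,\theta^4,\theta^5\}$, and $c_D$ contains
\begin{equation}\label{eq:g}
g=\ab{\vartheta,\vartheta}=12\,\theta^1\theta^5-12\,\theta^2\theta^4+8(\theta^3)^2.
\end{equation}
Set $(v\wedge w)^\flat=\ab{v,\vartheta}\wedge\ab{w,\vartheta}$. Then
\[
\sa_0^\flat=6\,\theta^1\wedge\theta^4,\qquad \st^\flat=-6(\theta^1\wedge\theta^5+\theta^2\wedge\theta^4),\qquad \sbb_0^\flat=-6\,\theta^2\wedge\theta^5.
\]
Write $\wt R=\sum R^{ij}\phi_i\otimes\phi_j$ with $\phi_i\in\fg_2^{v_1}$. The curvature of $\omega$ is then
\begin{equation}\label{eq:Omega}
\Omega=d\omega+\omega\wedge\omega=\sum R^{ij}\phi_i^\flat\,\phi_j.
\end{equation}
Each $\phi\in\fg_2^{v_1}$ acts on $D=\Ann v_1/[v_1]$, and so defines a quadratic form $q_\phi(\xi)=\det(\xi,\phi\xi)$ on $D$. Explicitly,
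\[
q_{\sa_0}=(\theta^1)^2,\qquad q_{\st}=-2\theta^1\theta^2,\qquad q_{\sbb_0}=-(\theta^2)^2,\qquad q_{\sbb_i}=0\quad(i\ge1).
\]
Up to a nonzero factor, the Cartan quartic is the harmonic part of the curvature (see \cite[\S\S2.3, 3.2]{The}):
\begin{equation}\label{eq:A}
A=\sum R^{ij}q_{\phi_i}q_{\phi_j}.
\end{equation}

\section{Holonomy algebras of Nurowski conformal structures}\label{s:class}

Throughout this section $\fh\le\fg_2$ is the holonomy algebra of a generic $2$-plane field, computed in a fixed $\G_2$-frame at one point.

\subsection{General position}

\begin{lemma}\label{lem:general}
\leavevmode
\begin{enumerate}
\item[(a)] For every dense open set $O\subset\cQ$, the algebra $\fh$ is spanned by the images of the tensors in $\cK(\fh^X)$, $[X]\in O$.
\item[(b)] If $\fh\ne0$, then $\cK(\fh^X)\ne0$ for every $X\in\cN$.
\item[(c)] If $w\in\V$ and $\fh w$ is contained in a line, then $\fh w=0$.
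\item[(d)] If $\fh\ne0$, then $\fh$ preserves no nondegenerate $3$-dimensional subspace.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\mathcal H\to M$ be the holonomy bundle, consisting of the parallel translates $e:\V\to\cT_m$ of the fixed frame. Define $\chi:\mathcal H\to\cQ$ by $\chi(e)=e^{-1}[\T]$. Along the horizontal lift of $\xi\in T_mM$, the derivative of $\chi$ is $e^{-1}\nabla_\xi\T$ modulo $\chi(e)$. Hence $\chi$ is a submersion, and $\chi^{-1}(O)$ is dense in $\mathcal H$.

By Theorem \ref{thm:CGGH}, $e^*\wt R\in\cK(\fh^X)$, where $[X]=\chi(e)$. By the Ambrose--Singer theorem, the images of these tensors span $\fh$. By continuity, those with $e\in\chi^{-1}(O)$ already do so.

(b) The space $\cK(\fh^X)$ is the kernel of the map $R\mapsto R(\cdot,\cdot)X$ on $\cK(\fh)$, which depends linearly on $X$. Suppose this map is injective for one $X\in\cN$. Since $\cQ$ is a connected analytic manifold, it is then injective for all $[X]$ in a dense open set, and (a) gives $\fh=0$.

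(c) Let $L$ be the line. If $X\notin L^\perp$ and $\phi\in\fh^X$, then $\ab{\phi w,X}=-\ab{w,\phi X}=0$. So $\phi w\in L\cap X^\perp=0$. By (a), such elements $\phi$ span $\fh$.

(d) Let $W$ be such a subspace. Because $\V$ has signature $(4,3)$, we can choose $X=X_1+X_2\in\cN$ with $X_1\in W$ and $X_2\in W^\perp$ both nonnull. By the Bianchi identity, any $R\in\cK(\fh^X)$ is a sum of curvature tensors $R_1$ on $W$ and $R_2$ on $W^\perp$, and both are Ricci-flat. Since $R_2$ annihilates $X_2$, it is a curvature tensor on the nondegenerate $3$-dimensional space $W^\perp\cap X_2^\perp$. A Ricci-flat curvature tensor in dimension $3$ vanishes. So $R=0$, contradicting (b).
\end{proof}

\subsection{The list}

\begin{proposition}\label{prop:plane}
If $0\ne\fh\le\fp$, then $\fh=\fa\ltimes\fh_5$, where $\fa=\fh|_\bS$ is $0$, a conjugate of $\aff(1)$, $\fsl(\bS)$, or $\fgl(\bS)$.
\end{proposition}
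\begin{proof}
Let $\gamma\in\G_2$ preserve $\bS$. Lemma \ref{lem:general}(b) for $X=\gamma v_1$, together with Lemma \ref{lem:K}, gives $\operatorname{Ad}_\gamma\sa_0\in\fh$. These elements span an ideal of $\fp$ containing $\sa_0$. Successive brackets of $\sa_0$ with $\sa_1$ give nonzero multiples of $\sa_2,\sa_3,\sa_4$, and $[\sa_0,\sa_4]=-\sa_5$. So $\fh_5\le\fh$, and $\fh=\fa\ltimes\fh_5$.

Suppose $\fa\neq0$ preserves a line, which we may take to be $[v_7]$. By Lemma \ref{lem:general}(c), $\fa\le\aff(1)$. If $\fa$ were $1$-dimensional, $\fh v_6$ would be a line, contradicting the same statement. So $\fa=\aff(1)$.

Suppose instead that $\fa$ is irreducible. For $X\notin\bS^\perp$, every element of $\fh^X$ maps $\bS$ into the line $\bS\cap X^\perp$. By Lemma \ref{lem:general}(a), $\fa$ therefore contains an element of rank one, so it does not commute with a complex structure. An irreducible subalgebra of $\fgl(2,\R)$ that commutes with no complex structure contains $\fsl(2,\R)$.
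\end{proof}

\begin{proposition}\label{prop:line}
If $\fh$ preserves a null line but no special null plane, it is conjugate to $\fk$ or to $\fsl(2,\R)\ltimes\R^2$.
\end{proposition}
\begin{proof}
We may take the line to be $[v_7]$. Then $\fh\le\fk$ by Lemma \ref{lem:general}(c). Let $\pi:\fk\to\fl$ be the projection, which gives the action on $\Ann v_7/[v_7]$. An invariant line in this quotient would give an invariant special null plane. So either $\pi(\fh)=\fl$, or $\pi(\fh)$ is spanned by an elliptic element $\phi$. In the second case $\fh^{v_1}\le\ab{\phi}$, because $\fk^{v_1}=\fl$. But $\phi$ has rank $4$, so $\phi\wedge\phi\ne0$ and $\cK(\fh^{v_1})=0$. This contradicts Lemma \ref{lem:general}(b).

Hence $\pi(\fh)=\fl$. By the Levi--Malcev theorem, after conjugation $\fh=\fl\oplus\fm$ for an $\fl$-invariant subalgebra $\fm\le\fn$. The $\fl$-module $\fn/[\fn,\fn]$ is irreducible. So if $\fm\not\le[\fn,\fn]$, then $\fm=\fn$ and $\fh=\fk$.

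Otherwise $\fm\le[\fn,\fn]=\ab{\sa_3,\sa_4,\sa_5}$, and so $\fh v_4\subset[v_7]$. Lemma \ref{lem:general}(c) gives $\fh v_4=0$, that is, $\fm\le\ab{\sa_4,\sa_5}$. This module is irreducible. Finally $\fm\ne0$ by Lemma \ref{lem:general}(d), since $\fl$ preserves $\ab{v_1,v_4,v_7}$.
\end{proof}

\begin{proposition}\label{prop:rest}
If $\fh$ preserves neither a null line nor a special null plane, it is $\fg_2$ or a conjugate of $\fsl(3,\R)$ or $\fsu(1,2)$.
\end{proposition}
\begin{proof}
Note first that $\fh$ cannot be a $3$-dimensional algebra all of whose nonzero elements have kernel of dimension at most $3$. Indeed, the union of these kernels would have dimension at most $5$. Some $X\in\cN$ would then have $\fh^X=0$, contradicting Lemma \ref{lem:general}(b).

Suppose $\fh$ is irreducible on $\V$. Since $\dim\V$ is odd, $\fh\otimes\mathbb C$ is irreducible too. It is thus semisimple of rank at most $2$, with a faithful irreducible representation of dimension $7$, and so it has type $\mathrm A_1$ or $\G_2$. In type $\mathrm A_1$ every nonzero element has a $1$-dimensional kernel, which we have excluded. So $\fh=\fg_2$.

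Otherwise, let $W$ be a nonzero invariant subspace of least dimension. It is nondegenerate or totally null, and $\dim W\le3$. We claim that $\dim W=1$.

If $\dim W=2$, then $W\times W$ is an invariant line or $W$ is a special null plane, and both are impossible. If $\dim W=3$, then $W$ is totally null by Lemma \ref{lem:general}(d), and there are two cases.
\begin{itemize}
\item If $\Phi|_W\ne0$, then $W\times W$ is $3$-dimensional and dually paired with $W$. So $(W+W\times W)^\perp$ is an invariant line.
\item If $\Phi|_W=0$, then $W\times W$ is spanned by null vectors in $W^\perp$, and these lie in $W$. For nonzero $x\in W$, the map $y\mapsto x\times y$ on $W$ has square zero, and hence rank at most $1$. So the cross product $\Lambda^2W\to W$ is not injective. It is not zero either: otherwise $W$ would be conjugate to $\Ann v_7$, whereas $v_5\times v_6\ne0$. Its image is thus a smaller nonzero invariant subspace.
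\end{itemize}
Both cases contradict minimality, which proves the claim.

So $W=[I]$ with $I$ nonnull, and $\fh$ lies in $\fsl(3,\R)$ or $\fsu(1,2)$. We show that $\fh$ is irreducible on the standard representation $E$, over $\R$ or $\mathbb C$ respectively. In the first case, reducibility would give an invariant line in $E$ or $E^*$, and this line is null. In the second case it would give an invariant complex line $L\subset E$. If $L$ is nondegenerate, $L\oplus[I]$ contradicts Lemma \ref{lem:general}(d). If $L$ is totally null, then $L$ is special or $L\times L$ is an invariant null line, against the hypothesis.

Hence $\fh\otimes\mathbb C$ is an irreducible subalgebra of $\fsl(3,\mathbb C)$, so it is $\fsl(3,\mathbb C)$ or $\mathfrak{so}(3,\mathbb C)$. In the latter case every nonzero element of $\fh$ has a $3$-dimensional kernel in $\V$, which we have excluded.
\end{proof}

\subsection{Root types}

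\begin{proposition}\label{prop:roots}
If $\fh\le\fp$, the root type at every point is $[3,1]$, $[4]$, or $[\infty]$. If $\fh\le\fsl(2,\R)\ltimes\fh_5$ or $\fh\le\fsl(2,\R)\ltimes\R^2$, it is $[4]$ or $[\infty]$.
\end{proposition}
\begin{proof}
The conclusions are closed conditions on $A$. By the proof of Lemma \ref{lem:general}(a), it therefore suffices to check them for tensors in $\cK(\fh^X)$ with $[X]$ in a dense open subset of $\cQ$.

Let $\fh\le\fp$ and $X\notin\bS^\perp$. By Lemma \ref{lem:pairs} we may take $X=v_1$. Then $R=\sa_0\odot(c_0\sa_0+c_1\st+c_2\sbb_1)$, and \eqref{eq:A} gives $A=(\theta^1)^3(c_0\theta^1-2c_1\theta^2)$. Since $\st|_\bS$ has nonzero trace, $c_1=0$ when $\fh\le\fsl(2,\R)\ltimes\fh_5$.

Let $\fh\le\fl\oplus\ab{\sa_4,\sa_5}$, and take $X=\sum X^iv_i$ with $X^1\ne0$ and $(X^2,X^3)\ne0$. Then $\fh^X$ projects injectively to $\fl$, and its projection annihilates the vector $(X^2,X^3)\in\R^2$. So $\fh^X$ is spanned by a single nilpotent element $\phi$. Thus $A$ is a multiple of $q_\phi^2$, and $q_\phi$ is a multiple of the square of a linear form.
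\end{proof}

\section{$2$-plane fields with reduced holonomy}\label{s:special}

\subsection{Ambient metrics}
The next lemma both recognizes tractor connections and supplies ambient metrics. The metric in case (a) is the usual ambient metric of an Einstein metric; compare \cite{Lei}.

\begin{lemma}\label{lem:ambient}
Let $\omega$ be a $\fg_2$-valued $1$-form on a connected $5$-manifold $M$, with curvature $\Omega$. Suppose that the $\theta^i$ form a coframe, $\lambda+\mu=0$, and $\Omega v_1=0$. Suppose also that one of the following holds, and define $g_\rho$ from \eqref{eq:g} accordingly.
\begin{enumerate}
\item[(a)] $\omega(v_7+\varepsilon v_1)=0$ for a constant $\varepsilon$. Set $g_\rho=(1-\varepsilon\rho)^2g$, where $\varepsilon\rho<1$.
\item[(b)] $\omega$ is $\fp$-valued, $b_1=u\,\theta^1$, and $\Omega v_7=-\kappa\,\theta^1\wedge\theta^4\,v_6$ for functions $u$ and $\kappa$. Set $g_\rho=g-2\rho u\,(\theta^1)^2$.
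\end{enumerate}
Then $D=\ker\{\theta^3,\theta^4,\theta^5\}$ is generic, $c_D=[g]$, and $d+\omega$ is its tractor connection in an adapted frame. Moreover,
\begin{equation}\label{eq:ambient}
\wt g=2\,dt\,d(t\rho)+t^2g_\rho\qquad(t>0)
\end{equation}
is a Ricci-flat ambient metric for $c_D$, and its holonomy algebra is that of $D$.
\end{lemma}
\begin{proof}
Pull $\omega$ back to the ambient space. Put $\mathbb X=t(v_1+\rho v_7)$ and
\[
\wt\vartheta=d\mathbb X+\omega\mathbb X=dt\,v_1+d(t\rho)\,v_7+t(\vartheta+\rho\,\omega v_7).
\]
We have $\omega v_7=-\varepsilon\vartheta$ in case (a), and $\omega v_7=-u\theta^1v_6$ in case (b). So $\wt\vartheta$ is a $\V$-valued coframe, $\ab{\wt\vartheta,\wt\vartheta}=\wt g$, and $d\wt\vartheta+\omega\wedge\wt\vartheta=\Omega\mathbb X$.

In case (a), $\Omega\mathbb X=0$, and we set $\wt\omega=\omega$. In case (b) we set $\wt\omega=\omega+\frac16\rho\kappa\,\theta^1\sa_0$. Since $\sa_0\wt\vartheta=t(\theta^1v_3+6\theta^4v_6)$, we get
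\[
d\wt\vartheta+\wt\omega\wedge\wt\vartheta=-t\rho\kappa\,\theta^1\wedge\theta^4\,v_6+t\rho\kappa\,\theta^1\wedge\theta^4\,v_6=0.
\]
In both cases, then, $\wt\omega$ is the Levi-Civita connection form of $\wt g$. It is $\fg_2$-valued, so $\wt g$ is Ricci-flat.

The metric $\wt g$ is homogeneous of degree $2$ in $t$ and restricts to $t^2g$ on $\{\rho=0\}$. It is straight, because $\wt\vartheta(t\partial_t)=\mathbb X$ and $d\mathbb X+\wt\omega\mathbb X=\wt\vartheta$. So it is an ambient metric for $[g]$. The restriction of its Levi-Civita connection to $\{\rho=0\}$, which is $d+\omega$, is the normal tractor connection \cite{CG}. Theorem \ref{thm:HS} now gives the claims about $D$.

It remains to compare holonomy algebras. If $\wt\omega=\omega$, they are equal. This covers case (a), and also case (b) when $\fh=0$, since then $\kappa=0$. In the remaining case, $\fh=\fa\ltimes\fh_5$ by Proposition \ref{prop:plane}. The form $\wt\omega$ is $\fp$-valued and $\wt\omega|_\bS=\omega|_\bS$, so the ambient holonomy algebra lies in $\fa\ltimes\fh_5$. It also contains $\fh$.
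\end{proof}

\subsection{Plane fields with a parallel special null plane}

\begin{proposition}\label{prop:normal}
Suppose $\fh\le\fp$, and let $\mathcal S\subset\cT$ be the parallel subbundle defined by $\bS$. Near every point where $\T\notin\mathcal S^\perp$, the field $D$ is equivalent to $D_F$ with $F$ as in \eqref{eq:F}. If $\fh\le\fh_5$, one can take $s=u=0$.

Conversely, for any $s,u,f$ on an open rectangle $B$, the field $D_F$ on $B\times\R^3$ arises from a form $\omega$ as in Lemma \ref{lem:ambient}(b).
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pairs}, there is an adapted frame in which $v_6$ and $v_7$ span $\mathcal S$. Then $\omega$ is $\fp$-valued; write $\beta=b_1$ and $\gamma=a_0$. By Lemma \ref{lem:K} and \eqref{eq:Omega},
\begin{equation}\label{eq:curv-p}
\Omega\equiv\theta^1\wedge\theta^4\,(\kappa_1\st+\kappa_2\sbb_1)\pmod{\sa_0}
\end{equation}
for some functions $\kappa_1,\kappa_2$. Written out using \eqref{eq:g2}, this is the system
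\begin{align}
d\theta^1&=\mu\wedge\theta^1,\label{p1}\\
d\theta^2&=\lambda\wedge\theta^2+4\beta\wedge\theta^3+\theta^1\wedge\gamma,\label{p2}\\
d\theta^3&=(\lambda+\mu)\wedge\theta^3+3\beta\wedge\theta^4+\theta^1\wedge\theta^2,\label{p3}\\
d\theta^4&=(\lambda+2\mu)\wedge\theta^4+\theta^1\wedge\theta^3,\label{p4}\\
d\theta^5&=(2\lambda+\mu)\wedge\theta^5-\gamma\wedge\theta^4+\theta^2\wedge\theta^3,\label{p5}\\
d\lambda&=\beta\wedge\theta^1+\kappa_1\theta^1\wedge\theta^4,\label{p6}\\
d\mu&=-2\beta\wedge\theta^1-\kappa_1\theta^1\wedge\theta^4,\label{p7}\\
d\beta&=-\mu\wedge\beta+\kappa_2\theta^1\wedge\theta^4.\label{p8}
\end{align}

\emph{Choice of frame.} The connection form of $\mathcal S$ is
\[
\omega|_\bS=-\begin{pmatrix}\lambda&\beta\\ \theta^1&\lambda+\mu\end{pmatrix}.
\]
We may change $(v_6,v_7)$ by any upper triangular matrix with positive diagonal. By \eqref{p1}, $\ker\theta^1$ is integrable. Along its leaves $\omega|_\bS$ is upper triangular, and it is flat by \eqref{eq:curv-p}. So we may choose $v_6$ and $v_7$ parallel along the leaves, which makes $\lambda,\mu,\beta$ multiples of $\theta^1$.

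Then $d\theta^1=0$, so $\theta^1=dx$. By \eqref{p6} and \eqref{p7}, $\lambda+\mu$ is closed. Multiplying $v_6$ and $v_7$ by a common function of $x$, we arrange $\lambda+\mu=0$. Thus
\begin{equation}\label{eq:gauge}
\theta^1=dx,\qquad\mu=-\lambda=s\,dx,\qquad\beta=u\,dx.
\end{equation}
If $\fh\le\fh_5$, then $\mathcal S$ has a parallel frame $(I',I)$ with $\ab{I,\T}\ne0$. Up to signs we can then take $v_7=I$ and $v_6=I'-\ab{I',v_1}I$, which gives $s=u=0$.

\emph{Integration.} By \eqref{p2}--\eqref{p4}, the forms $\theta^2,\theta^3,\theta^4$ are closed modulo $dx$. So they are congruent modulo $dx$ to differentials $dQ,dP,dy$, respectively. A change of frame by $\exp(c\,\sa_0)$, for a function $c$, preserves \eqref{eq:gauge}, $\theta^3$, and $\theta^4$, and changes $\theta^2$ by an arbitrary multiple of $dx$. So we may assume $\theta^2=dQ$.

Equations \eqref{p6}--\eqref{p8} now say that $s$ and $u$ are functions of $(x,y)$, with $\kappa_1=s_y$ and $\kappa_2=-u_y$. Equations \eqref{p2}--\eqref{p4} say that
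\begin{equation}\label{eq:coframe}
\theta^4=dy-(P+\bar s)\,dx,\quad\theta^3=dP-(Q+3\bar u)\,dx,\quad\gamma=s\,dQ-4u\,dP+G\,dx,
\end{equation}
where $G$ is a function and $\bar s(x,y)$, $\bar u(x,y)$ satisfy $\bar s_y=s$, $\bar u_y=u$.

Put $m=4uP-sQ$. By \eqref{p5}, the form $\theta^5-Q\theta^3-m\theta^4$ is closed modulo $dx$. Hence
\[
\theta^5=dZ+Q\,\theta^3+m\,\theta^4+L\,dx
\]
for functions $Z$ and $L$, and $(x,y,P,Q,Z)$ are coordinates. Substituting this into \eqref{p5} leaves the single condition
\[
dL\equiv Q\,dQ+4uP\,dP+s\,dZ+\big(G+3uQ+m_x+(P+\bar s)m_y+2sm\big)\,dy\pmod{dx}.
\]
Its general solution is
\begin{equation}\label{eq:LG}
\begin{aligned}
L&=\tfrac12Q^2+2uP^2+sZ+k(x,y),\\
G&=L_y-3uQ-m_x-(P+\bar s)m_y-2sm,
\end{aligned}
\end{equation}
with $k$ arbitrary.

\emph{Monge form.} The field $D$ is spanned by $\partial_Q$ and
\[
Y=\partial_x+(P+\bar s)\partial_y+(Q+3\bar u)\partial_P-L\,\partial_Z.
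\]
Let $W=3\bar u+\bar s_x$, choose $C(x,y)$ with $C_y=4sW-8u\bar s+2W_x$, and introduce the coordinates
\[
p=P+\bar s,\qquad q=Q+sp+W,\qquad z=-2Z+sp^2+2Wp-C.
\]
Then $\partial_Q=\partial_q$, $Yy=p$, and $Yp=q$. Moreover,
\begin{align*}
Yz+sz&=(q-sp-W)^2+4u(p-\bar s)^2+2k+(Y+s)(sp^2+2Wp-C)\\
&=q^2+s_yp^3+(2s^2+s_x+4u+2W_y)p^2+f,
\end{align*}
where
\begin{equation}\label{eq:f}
f=2k+W^2+4u\bar s^2-C_x-sC.
\end{equation}
Since $W_y=3u+s_x$, this gives $D=D_F$ with $F$ as in \eqref{eq:F}.

\emph{Converse.} Given $s,u,f$ on $B$, choose $\bar s,\bar u,C$ as above and define $k$ by \eqref{eq:f}. The preceding formulas define a $\fp$-valued form $\omega$ on $B\times\R^3$ satisfying \eqref{p1}--\eqref{p8}, that is, \eqref{eq:curv-p}. Hence $\Omega v_1=0$ and $\Omega v_7=-\kappa_2\theta^1\wedge\theta^4v_6$, so Lemma \ref{lem:ambient}(b) applies.
\end{proof}

\begin{proposition}\label{prop:which}
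Let $F$ be given by \eqref{eq:F} on $B\times\R^3$. The holonomy algebra of $D_F$ is:
\begin{itemize}
\item $0$ or $\fh_5$, if $s_y\equiv u_y\equiv0$;
\item $\fsl(2,\R)\ltimes\fh_5$, if $s_y\equiv0$ and $u_y\not\equiv0$;
\item $\aff(1)\ltimes\fh_5$, if $s_y\not\equiv0$ and some nonzero function $\sigma(x)$ satisfies the equation $\sigma''+s\sigma'-u\sigma=0$ on all of $B$;
\item $\fgl(2,\R)\ltimes\fh_5$, otherwise.
\end{itemize}
For $F=q^2+f$, it is $\fh_5$ if and only if $f_{yy}\not\equiv0$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:plane}, we must find the holonomy algebra $\fa$ of
\[
\omega|_\bS=\begin{pmatrix}s&-u\\-1&0\end{pmatrix}dx.
\]
This connection is flat exactly when $s_y\equiv u_y\equiv0$, and its curvature is tracefree exactly when $s_y\equiv0$. Its parallel sections are the sections $\sigma'v_6+\sigma v_7$ with $\sigma=\sigma(x)$ and $\sigma''+s\sigma'-u\sigma=0$. These three tests distinguish the four possibilities for $\fa$.

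If $s=\bar s=0$ and $u=u(x)$, then \eqref{eq:coframe} and \eqref{eq:LG} give
\begin{equation}\label{eq:kyy}
\Omega=(d\gamma-3\beta\wedge\theta^2)\,\sa_0=-k_{yy}\,dx\wedge dy\,\sa_0.
\end{equation}
If also $u=0$, we may take $\bar u=C=0$, and then $f=2k$.
\end{proof}

\begin{remark}
After rescaling $z$, Cartan's field $D_I$ is given by
\[
F=q^2+\tfrac{10}3Ip^2+(1+I^2-I'')y^2.
\]
This is the case $s=\bar s=0$, $\bar u=\frac13Iy$, $C=I'y^2$, $k=\frac12y^2$. So \eqref{eq:kyy} and Lemma \ref{lem:ambient} recover \cite[Theorem A]{Wil}, including the term $-\frac23\rho I\,dx^2$ in its ambient metric.
\end{remark}

\subsection{Almost Einstein plane fields}
Suppose $I$ is a nonzero parallel tractor, and put $\ab{I,I}=2\varepsilon$. On the dense open set where $\ab{I,\T}\ne0$, Lemma \ref{lem:pairs} provides local adapted frames with $I=v_7+\varepsilon v_1$. We may still change such a frame by the group $\mathrm{SL}(2,\R)$ generated by $\fl$. The condition $\omega I=0$ means
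\[
\mu=-\lambda,\qquad b_i=\varepsilon a_{6-i}\quad(1\le i\le5).
\]
Set
\[
\xi=\begin{pmatrix}\theta^1\\ \theta^2\end{pmatrix},\qquad\eta=\begin{pmatrix}\theta^4\\ \theta^5\end{pmatrix},\qquad\Gamma=\begin{pmatrix}\lambda&b_0\\a_0&-\lambda\end{pmatrix}.
\]
By \eqref{eq:g2}, the condition $\Omega v_1=0$ becomes
\begin{equation}\label{eq:E}
\begin{gathered}
d\xi+\Gamma\wedge\xi=36\varepsilon\,\eta\wedge\theta^3,\qquad d\eta+\Gamma\wedge\eta=\xi\wedge\theta^3,\\
d\theta^3=\theta^1\wedge\theta^2-36\varepsilon\,\theta^4\wedge\theta^5.
\end{gathered}
\end{equation}
Conversely, by Lemma \ref{lem:ambient}(a), every solution of \eqref{eq:E} with $(\theta^i)$ a coframe defines a generic $2$-plane field for which $v_7+\varepsilon v_1$ is parallel. The ambient curvature then lies in $\cK(\fl)$. When $\varepsilon=0$, we have $\Omega=d\Gamma+\Gamma\wedge\Gamma$.

\begin{proposition}\label{prop:two}
If $\fh\le\fsl(2,\R)\ltimes\R^2$, then near each point of a dense open set, $D$ is equivalent to $D_F$ with $F=(q+f(x,y))^{2/3}$. Conversely, for any $f$ on an open rectangle, $D_F$ arises from a solution of \eqref{eq:E} with $\varepsilon=0$ and has holonomy algebra in $\fsl(2,\R)\ltimes\R^2$. This algebra is zero if and only if $f_{yy}\equiv0$.
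\end{proposition}
\begin{proof}
Since $v_4\times v_7=v_7$, there are parallel tractors $I$ and $J$ with $I$ null and nonzero and $J\times I=I$. In an adapted frame with $v_7=I$ we have $J-v_4\in\Ann v_7$. So we can write $J=v_4-2j^1v_5+2j^2v_6+j^3v_7$. The equation $\nabla J=0$ implies $dj+\Gamma j=\xi$ for $j=(j^1,j^2)^T$.

In particular $j\ne0$ on a dense open set. There we change the frame so that $j=(0,1)^T$, which gives $b_0=\theta^1$ and $\lambda=-\theta^2$. Then \eqref{eq:E} reads
\begin{gather*}
d\theta^1=-2\theta^1\wedge\theta^2,\qquad d\theta^2=-a_0\wedge\theta^1,\qquad d\theta^3=\theta^1\wedge\theta^2,\\
d\theta^4=\theta^2\wedge\theta^4+\theta^1\wedge(\theta^3-\theta^5),\qquad d\theta^5=-a_0\wedge\theta^4+\theta^2\wedge(\theta^3-\theta^5).
\end{gather*}
The first equation gives $\theta^1=w^2dx$ with $w>0$, and $\theta^2\equiv dw/w$ modulo $dx$. A change of frame by $\exp(c\,\sa_0)$ fixes $j$ and makes $\theta^2=dw/w$. The next three equations then give, in turn,
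\[
a_0=G\,dx,\quad\theta^3=d\tau-\tfrac12w^2dx,\quad\theta^4=w(dy-p\,dx),\quad\theta^5=\theta^3-w^{-1}(dp-q\,dx)
\]
for some functions $G,\tau,y,p,q$. Here $(x,y,p,w,\tau)$ are coordinates. The last equation becomes $dq\equiv w^2dw+Gw^2dy$ modulo $dx$, that is,
\[
q=\tfrac13w^3-f(x,y),\qquad G=-w^{-2}f_y.
\]
With $z=2\cdot3^{-2/3}\tau$, we obtain $D=D_F$.

Conversely, for any $f$ these formulas solve \eqref{eq:E}, and both $v_7$ and $J=v_4+2v_6+4\tau v_7$ are parallel. The pair $(J,v_7)$ is conjugate to $(v_4,v_7)$ under $\exp\fn$. Finally,
\[
\Omega=(da_0+2\theta^2\wedge a_0)\,\sa_0=w^{-2}f_{yy}\,dx\wedge dy\,\sa_0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:heavenly}
For a solution $\Theta$ of \eqref{eq:heavenly}, put
\begin{gather*}
N=\begin{pmatrix}\Theta_{yz}&\Theta_{zz}\\-\Theta_{yy}&-\Theta_{yz}\end{pmatrix},\qquad\Gamma=N_y\,dx+N_z\,dw,\\
\xi=\begin{pmatrix}dx\\dw\end{pmatrix},\qquad\theta^3=d\tau-w\,dx,\qquad\eta=\begin{pmatrix}dy\\dz\end{pmatrix}+N\xi-\tau\xi.
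\end{gather*}
These forms solve \eqref{eq:E} with $\varepsilon=0$. So $D=\ker\{\theta^3,\theta^4,\theta^5\}$ has holonomy algebra in $\fk$, and its Cartan quartic is a nonzero multiple of $(\theta^1\partial_y+\theta^2\partial_z)^4\Theta$. Every field with $\fh\le\fk$ is locally of this form on a dense open set.
\end{proposition}
\begin{proof}
Start from a solution of \eqref{eq:E} with $\varepsilon=0$. The plane field $\ker\xi$ is integrable. The forms $\sa_0^\flat,\st^\flat,\sbb_0^\flat$ vanish on its leaves, so $\Gamma$ is flat along them, and we may choose the frame so that $\Gamma\equiv0$ modulo $\theta^1,\theta^2$. Then $d\xi$ is a multiple of $\theta^1\wedge\theta^2$, so $\xi$ descends to the local leaf space.

Choose coordinates there with $\theta^1\wedge\theta^2=dx\wedge dw$. A change of frame depending only on $(x,w)$ gives $\xi=(dx,dw)^T$, and then $\theta^3=d\tau-w\,dx$. Since $\eta$ is closed along the leaves, $\eta=(dy,dz)^T+N\xi-\tau\xi$ for some functions $y,z$ and some matrix function $N$.

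Write $\Gamma=\Gamma_1dx+\Gamma_2dw$, and let $e_1,e_2$ be the standard basis of $\R^2$. The equations \eqref{eq:E} are now equivalent to
\begin{gather}
\Gamma_1e_2=\Gamma_2e_1,\qquad N_\tau=0,\qquad N_y=\Gamma_1,\qquad N_z=\Gamma_2,\label{h1}\\
N_xe_2-N_we_1+N_yNe_2-N_zNe_1=w\,e_2.\label{h2}
\end{gather}
By \eqref{h1}, $\tr N$ depends only on $(x,w)$. We make it zero by adding a function of $(x,w)$ to $y$. Then $N_ye_2=N_ze_1$ says exactly that $N$ has the stated form for some function $\Theta$.

If $H$ denotes the left side of \eqref{eq:heavenly}, the left side of \eqref{h2} is $(H_z,-H_y)^T$. So \eqref{h2} says that $H+wy$ is a function of $(x,w)$. We remove this function by adding to $\Theta$ a term $c(x,w)z$, which does not change $N$. Conversely, every solution of \eqref{eq:heavenly} satisfies \eqref{h1} and \eqref{h2}.

Finally, $\Omega$ is a combination of $\sa_0^\flat,\st^\flat,\sbb_0^\flat$, so it can be found by computing $d\Gamma$ modulo $dx\wedge dw$. This gives
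\[
\Omega=-\tfrac16\big(N_{yy}\,\sa_0^\flat-N_{yz}\,\st^\flat-N_{zz}\,\sbb_0^\flat\big).
\]
Since $q_N=-(\theta^1\partial_y+\theta^2\partial_z)^2\Theta$, formula \eqref{eq:A} gives the quartic.
\end{proof}

\begin{example}\label{ex:k}
On $\{y>0\}$ let
\[
\Theta=\frac{z^2}{2y}-\frac{wy^4}{12}-\frac{y^6}{90}.
\]
Then $\Theta_{xz}-\Theta_{wy}=\frac13y^3$ and $\Theta_{yy}\Theta_{zz}-\Theta_{yz}^2=-wy-\frac13y^3$, so \eqref{eq:heavenly} holds. We have $\Theta_{zzzz}=\Theta_{yzzz}=0$ and $\Theta_{yyzz}=2y^{-3}$, so $A$ has a root of multiplicity exactly two. The holonomy algebra fixes a null vector. By Proposition \ref{prop:roots} it preserves no special null plane and is not conjugate to $\fsl(2,\R)\ltimes\R^2$. By Proposition \ref{prop:line}, it is $\fk$.
\end{example}

\begin{example}\label{ex:reductive}
Homogeneous fields with holonomy $\fsl(3,\R)$ and $\fsu(1,2)$ are known \cite{SW,The}; we include a short verification. Fix $\varepsilon\ne0$, set $a_0=b_0=0$ in \eqref{eq:E}, and adjoin the equation
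\[
d\lambda=-36\varepsilon\,(\theta^1\wedge\theta^5+\theta^2\wedge\theta^4).
\]
Differentiating these six equations yields identities, so they are the Maurer--Cartan equations of a $6$-dimensional Lie group. Restrict the forms to a small analytic hypersurface on which the $\theta^i$ are independent. From \eqref{eq:g2} we compute
\[
\Omega=4\varepsilon\,\big(\st^\flat\,\st-\sa_0^\flat\,\sbb_0-\sbb_0^\flat\,\sa_0\big),\qquad A=24\varepsilon\,(\theta^1\theta^2)^2.
\]
So the root type is $[2,2]$. The holonomy algebra fixes a nonnull vector, whereas $\fk$ and $\fg_2$ fix none. By Propositions \ref{prop:line}--\ref{prop:roots}, it is $\fsl(3,\R)$ for $\varepsilon>0$ and $\fsu(1,2)$ for $\varepsilon<0$.
\end{example}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:pairs}, all special null planes are conjugate. So Propositions \ref{prop:plane}, \ref{prop:line}, and \ref{prop:rest} show that $\fh$ is conjugate to an algebra in the table. These algebras are pairwise nonisomorphic: those of equal dimension are distinguished by their Levi factors or by the nilpotency class of their radicals. The third column records the dimension of the subspace of $\V$ annihilated by $\fh$, which is read off from \eqref{eq:g2}. The fourth column is Proposition \ref{prop:roots}.

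We turn to existence. Proposition \ref{prop:which} gives $0$ for $F=q^2$ and $\fh_5$ for $F=q^2+y^2$. With $f=0$, it also gives:
\begin{itemize}
\item $\fsl(2,\R)\ltimes\fh_5$ for $(s,u)=(0,\frac1{10}y)$;
\item $\aff(1)\ltimes\fh_5$ for $(s,u)=(y,0)$, where $\sigma=1$;
\item $\fgl(2,\R)\ltimes\fh_5$ for $(s,u)=(y,-\frac15y^2)$, since a function $\sigma(x)$ satisfying $\sigma''+y\sigma'+\frac15y^2\sigma=0$ for all $y$ is zero.
\end{itemize}
For $F=(q+y^2)^{2/3}$, Proposition \ref{prop:two} gives a nonzero subalgebra of $\fsl(2,\R)\ltimes\R^2$. It is the whole algebra, because every nonzero algebra in the table has dimension at least $5$. Examples \ref{ex:k} and \ref{ex:reductive} give three more algebras. Finally, for $F=q^2+p^3$ the analytic ambient metric has holonomy $\G_2$ \cite{LN}, and hence $\fh=\fg_2$ by \cite[Corollary 1.2]{CGGH}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Cases (1) and (2) are Propositions \ref{prop:normal} and \ref{prop:which}. The set where $\T\notin\mathcal S^\perp$ is dense and open because the map $\chi$ in the proof of Lemma \ref{lem:general} is a submersion. Case (3) is Proposition \ref{prop:two}, together with the dimension bound just used. Case (4) is Proposition \ref{prop:heavenly}.
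\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, a holonomy algebra other than $\fg_2$ annihilates a nonzero vector or preserves a special null plane. In the first case, the frames used to derive \eqref{eq:E} satisfy the hypotheses of Lemma \ref{lem:ambient}(a). In the second case, those in Proposition \ref{prop:normal} satisfy the hypotheses of Lemma \ref{lem:ambient}(b). Both kinds of frame exist near every point of a dense open set, and they exist globally for the normal forms (1)--(3). If $U$ is simply connected, both holonomy groups are connected. They have the same Lie algebra by Lemma \ref{lem:ambient}, so they are equal.
\end{proof}

\end{document}
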